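\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ud}{{\: \rm d}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Christoffel functions via Lagrange interpolation]
{Christoffel functions for multiple orthogonal polynomials via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C05; 41A05; 33C45}
\keywords{Multiple orthogonal polynomials, Christoffel--Darboux kernel,
distribution of zeros, Lagrange interpolation}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of \'Swiderski and Van Assche: if each
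diagonal of the recurrence matrix is bounded, then $\frac1n K_n(x,x) \ud\mu$
and the normalized zero counting measure of the type II multiple orthogonal
polynomials have asymptotically equal moments. The proof needs only Lagrange's
interpolation formula and the triangle inequality, and it yields an explicit
error bound. The same estimate applies to Nevai's operators.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\mu$ be a positive measure with compact infinite support in $\RR$, and let
$\varphi_0, \varphi_1, \ldots$ be its orthonormal polynomials. Their
Christoffel--Darboux kernel is
\[
	K_n(x,y) = \sum_{j=0}^{n-1} \varphi_j(x) \varphi_j(y),
\]
and $1/K_n(x,x)$ is known as the Christoffel function; see the surveys of Nevai
\cite{Nevai1986} and Simon \cite{Simon2008}. One of its basic properties is
that the measures $\frac1n K_n(x,x) \ud\mu(x)$ have the same weak limit points
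as the normalized zero counting measures of $\varphi_n$. This note is about the
version of this property for multiple orthogonal polynomials, which was
established by \'Swiderski and Van Assche \cite{SVA}.

Consider positive measures $\ud\mu_\ell = w_\ell \ud\mu$, $1 \leq \ell \leq r$,
on the real line, each with finite moments and not necessarily of compact
support. For $\vec n \in \NN_0^r$ write $|\vec n| = n_1 + \cdots + n_r$. The
\emph{type II polynomial} $P_{\vec n}$ is monic of degree $|\vec n|$ and
satisfies
\begin{equation} \label{eq:II}
	\int_\RR x^k P_{\vec n}(x) \ud\mu_\ell(x) = 0,
	\qquad 0 \leq k < n_\ell, \quad 1 \leq \ell \leq r.
\end{equation}
The \emph{type I function} has the form
$Q_{\vec n} = \sum_{\ell=1}^r A_{\vec n,\ell} w_\ell$, with polynomials
$A_{\vec n,\ell}$ of degree less than $n_\ell$, and satisfies
\begin{equation} \label{eq:I}
	\int_\RR x^k Q_{\vec n}(x) \ud\mu(x) = \delta_{k,|\vec n|-1},
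	\qquad 0 \leq k < |\vec n|.
\end{equation}
As in \cite{SVA}, the system is assumed to be perfect, so that these objects
exist and are unique (see \cite[Chapter 23]{Ismail2009}). Choose a path
$(\vec n_j : j \geq 0)$ which starts at $\vec 0$ and increases one coordinate
by one at each step, and put $p_j = P_{\vec n_j}$ and
$q_j = Q_{\vec n_{j+1}}$. Then
\begin{equation} \label{eq:bi}
	\int_\RR p_i(x) q_j(x) \ud\mu(x) = \delta_{i,j},
\end{equation}
by \eqref{eq:I} when $i \leq j$ and by \eqref{eq:II} when $i > j$. The
\emph{Christoffel--Darboux kernel} of the path, and the two measures to be
compared, are
\[
	K_n(x,y) = \sum_{j=0}^{n-1} p_j(x) q_j(y), \qquad
	\ud\eta_n(x) = \frac1n K_n(x,x) \ud\mu(x), \qquad
	\nu_n = \frac1n \sum_{p_n(y) = 0} \delta_y.
\]
The zeros are counted with multiplicity. They may be complex, and $\eta_n$ may
be a signed measure. Finally, the recurrence matrix $J$ is defined by
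\[
	x p_i = \sum_{l \geq 0} J_{i,l} \, p_l,
\]
so that $J_{i,i+1} = 1$ and $J_{i,l} = 0$ for $l > i+1$.

\begin{theorem} \label{thm:A}
Suppose that
\begin{equation} \label{eq:NDB}
	\sup_{i \geq N} |J_{i,i-N}| < \infty \quad \text{for every } N \geq 0,
\end{equation}
or equivalently, that the constants
$C_k = \sup_{i \geq 0} \sum_{l > i-k} |J_{i,l}|$ are finite. Then
\begin{equation} \label{eq:bound}
	\bigg| \int x^k \ud\eta_n - \int x^k \ud\nu_n \bigg|
	\leq \frac{2k \, C_k^k}{n}, \qquad k \geq 0, \quad n \geq 1.
\end{equation}
In particular, for every polynomial $f$,
\begin{equation} \label{eq:limit}
	\lim_{n \to \infty} \bigg| \int f \ud\eta_n - \int f \ud\nu_n \bigg| = 0.
\end{equation}
\end{theorem}

The statement \eqref{eq:limit} is \cite[Theorem 1.1]{SVA}, and our contribution
is its proof. The earlier proofs adapt the operator method of Simon
\cite[Propositions 2.1--2.3]{Simon2009}. In \cite{SVA} a Hessenberg determinant
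is expanded to identify $p_n$ with the characteristic polynomial of a
truncation of $J$. The moments are then written as traces, and the powers of
$J$ and of its truncations are estimated by an induction over widening bands.
The shortest earlier argument known to us is due to Hardy \cite{Hardy2015},
\cite[Theorem 3.1]{Hardy2018}, who works with determinantal point processes and
allows varying measures. He obtains the characteristic polynomial from a
Fredholm expansion, writes both traces as sums over weighted lattice paths, and
then localizes and counts the paths that reach height $n$.

The proof below needs no determinants, eigenvalues, matrix powers or lattice
paths. We interpolate $f(x) K_n(x,y)$ \emph{in the variable $x$ only}, at the
zeros of $p_n$. This expresses the difference in \eqref{eq:limit} as an
interpolation error, which one inequality controls. The model is the Gauss
quadrature argument for $r=1$, used by Nevai and by Van Assche (see the account
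in \cite[Section 1.3]{Hardy2015}) and by Totik (see
\cite[Section 2]{Simon2009}). A related proof for $r=1$ is given by Simanek
\cite{Simanek2012}, and interpolatory quadrature at the zeros of type II
polynomials is studied in \cite{Borges1994, Coussement2005}. Hardy remarks in
\cite[Section 1.3]{Hardy2015} that the quadrature argument does not appear to
extend to general biorthogonal ensembles. We shall see that a form of it
survives when the $p_j$ are polynomials, without positive weights or real
zeros. From Simon's proof we keep the observation that, for $f(x) = x^k$, only
the last $k$ terms of the kernel contribute to the error.

The estimate also covers the second theorem of \cite{SVA}. It concerns the
following operators, which for $r=1$ go back to Nevai
\cite[Section 6.2]{Nevai1979}:
\[
	G_n[f](x) = \frac{1}{K_n(x,x)} \int_\RR K_n(x,y) K_n(y,x) f(y) \ud\mu(y).
\]

\begin{theorem} \label{thm:B}
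Suppose that \eqref{eq:NDB} holds. Let $x \in \supp(\mu)$ be such that
$K_n(x,x) \neq 0$ for large $n$ and
\begin{equation} \label{eq:nevai}
	\lim_{n \to \infty} \frac{p_{n+a}(x) \, q_{n-b}(x)}{K_n(x,x)} = 0
	\quad \text{for all integers } a \geq 0, \ b \geq 1.
\end{equation}
Then $G_n[f](x) \to f(x)$ for every polynomial $f$.
\end{theorem}

Condition \eqref{eq:nevai} is hypothesis (c) of \cite[Theorem 1.2]{SVA} in the
form used in the proof given there. In the statement printed in the arXiv
version, the index ranges of $p$ and $q$ are interchanged.

The plan of the note is as follows. Section~\ref{sec:interp} contains the
interpolation identity, and Section~\ref{sec:rem} the estimate. In
Section~\ref{sec:weak} they are combined to give Theorem~\ref{thm:A}.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:nevai}, and
Section~\ref{sec:ex} shows by examples that the rate $1/n$ cannot be improved.

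\section{Interpolation of the kernel} \label{sec:interp}

For $g \in \CC[x]$ let $c_j(g)$ be its coefficients in the basis
$(p_j : j \geq 0)$. By \eqref{eq:bi},
\begin{equation} \label{eq:coef}
	g = \sum_{j \geq 0} c_j(g) \, p_j, \qquad c_j(g) = \int_\RR g \, q_j \ud\mu.
\end{equation}

\begin{lemma} \label{lem:interp}
Let $y_1, \ldots, y_n \in \CC$ be arbitrary, and let $Rg$ denote the remainder
of $g$ on division by $(x-y_1) \cdots (x-y_n)$. Then for every polynomial $f$,
\[
	\sum_{j=0}^{n-1} c_j \big( R(f p_j) \big) = \sum_{i=1}^n f(y_i).
\]
\end{lemma}
\begin{proof}
Both sides are polynomials in $y_1, \ldots, y_n$, so we may take these points
distinct. Then $Rg = \sum_i g(y_i) L_i$, where $L_i$ are the fundamental
polynomials of Lagrange interpolation. As $\deg L_i < n$, the left-hand side
equals
\[
	\sum_{i=1}^n f(y_i) \sum_{j=0}^{n-1} c_j(L_i) \, p_j(y_i)
	= \sum_{i=1}^n f(y_i) L_i(y_i) = \sum_{i=1}^n f(y_i). \qedhere
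\]
\end{proof}

If $r=1$, $\mu = \mu_1$ and the $y_i$ are the zeros of $p_n$, the left-hand
side is the Gauss quadrature sum for $f(x) K_n(x,x)$. In algebraic language the
lemma is the classical formula for the trace of multiplication by $f$ modulo a
polynomial, which is its link with the operator method.

\section{An estimate for the remainders} \label{sec:rem}

Let $R_n g$ be the remainder of $g$ on division by $p_n$. For $m \in \ZZ$ we
use the seminorm
\[
	\|g\|_m = \sum_{i \geq m} |c_i(g)|.
\]
In this notation $C_k = \sup_{i \geq 0} \|x p_i\|_{i-k+1}$.

\begin{lemma} \label{lem:rem}
For $k \geq 0$ and $0 \leq j < n$,
\[
	\| R_n(x^k p_j) \|_j \leq C_k^k
	\qquad \text{and} \qquad
	\| x^k p_j \|_j \leq C_k^k.
\]
\end{lemma}
\begin{proof}
Put $g_s = R_n(x^s p_j)$, so that $\deg g_s \leq j+s$ and
$g_{s+1} = R_n(x g_s)$. Since $\deg(x g_s) \leq n$, this last division just
deletes the term with $p_n$ from the expansion of $x g_s$. Hence, with
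$m = j-k+s$,
\begin{equation} \label{eq:step}
	\|g_{s+1}\|_{m+1} \leq \|x g_s\|_{m+1}
	\leq \sum_{i=0}^{m+k} |c_i(g_s)| \, \|x p_i\|_{m+1}
	\leq C_k \|g_s\|_m,
\end{equation}
because $\|x p_i\|_{m+1}$ vanishes for $i < m$ and is at most $C_k$ for
$i \leq m+k$. Starting from $\|g_0\|_{j-k} = \|p_j\|_{j-k} = 1$ and taking
$s = 0, \ldots, k-1$, we get $\|g_k\|_j \leq C_k^k$. The second inequality is
the case $n > j+k$ of the first.
\end{proof}

This lemma takes the place of \cite[Proposition 3.1]{SVA} and of Hardy's path
count. Like them, it exploits the fact that multiplication by $x$ raises the
degree by only one.

\section{Moments of the zeros and of the Christoffel--Darboux kernel}
\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:coef}, and by Lemma~\ref{lem:interp} at the zeros of $p_n$,
\begin{equation} \label{eq:error}
	n \int x^k \ud\eta_n - n \int x^k \ud\nu_n
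	= \sum_{j=0}^{n-1} c_j \big( x^k p_j - R_n(x^k p_j) \big).
\end{equation}
For $j < n-k$ the polynomial $x^k p_j$ is its own remainder, so the term
vanishes. At most $k$ terms are left, and Lemma~\ref{lem:rem} bounds each by
$2 C_k^k$. This is \eqref{eq:bound}, and \eqref{eq:limit} follows by linearity.
\end{proof}

For $n-k \leq j < n$, the only rows of $J$ that contribute to \eqref{eq:step}
are those with $|i-n| \leq 2k$. The supremum defining $C_k$ in \eqref{eq:bound}
can therefore be restricted to these rows. Thus, as in Hardy's theorem, it
suffices for the $k$th moment that the entries near position $(n,n)$ be
$o(n^{1/k})$.

The passage to continuous functions is the usual one, see
\cite[Proposition 2.3]{Simon2009} and \cite[Corollary 4.2]{SVA}.

\begin{corollary} \label{cor:weak}
Suppose that \eqref{eq:NDB} holds. Suppose also that, for $n$ in an infinite
set $\Lambda$, the measures $\eta_n$ and $\nu_n$ are supported in a fixed
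compact set $E \subset \RR$ and $|\eta_n|(E) \leq M$. Then \eqref{eq:limit}
holds along $\Lambda$ for every continuous function $f$ on $E$.
\end{corollary}
\begin{proof}
Choose a polynomial within $\varepsilon$ of $f$ on $E$. Replacing $f$ by this
polynomial changes the difference in \eqref{eq:limit} by at most
$(M+1)\varepsilon$. Now apply Theorem~\ref{thm:A} and let $\varepsilon \to 0$.
\end{proof}

\section{Nevai's operators} \label{sec:nevai}

The computation below is that of \cite[Section 5]{SVA}, written with the
coefficients $c_i$ and completed by Lemma~\ref{lem:rem}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By linearity we may take $f(y) = y^k$. For any polynomial $g$, \eqref{eq:coef}
gives
\[
	g(x) - \int_\RR K_n(x,y) g(y) \ud\mu(y) = \sum_{i \geq n} c_i(g) \, p_i(x).
\]
With $g(y) = f(y) K_n(y,x)$ this becomes, after division by $K_n(x,x)$,
\[
	f(x) - G_n[f](x)
	= \sum_{j < n} \sum_{i \geq n} c_i(f p_j) \frac{p_i(x) q_j(x)}{K_n(x,x)}.
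\]
Since $\deg(f p_j) = j+k$, only the terms with $n-k \leq j < n \leq i < n+k$
can be non-zero. In each of them $|c_i(f p_j)| \leq C_k^k$ by
Lemma~\ref{lem:rem}, so the sum tends to zero by \eqref{eq:nevai}.
\end{proof}

\section{Examples} \label{sec:ex}

The identity \eqref{eq:error} does not require \eqref{eq:NDB}, and for $k=2$ it
can be evaluated. The polynomial $x^2 p_j - R_n(x^2 p_j)$ is a constant
multiple of $p_n$ if $j < n-1$, and has the form $(x+\beta) p_n$ if $j = n-1$.
Therefore
\[
	\int x^2 \ud\eta_n - \int x^2 \ud\nu_n = \frac{J_{n,n-1}}{n}.
\]
For the Chebyshev polynomials of the second kind $J_{n,n-1} = \frac14$, so the
order $1/n$ in \eqref{eq:bound} is exact already for $r=1$. For the Hermite
polynomials of the standard Gaussian measure $J_{n,n-1} = n$, so
\eqref{eq:limit} can fail if no restriction is placed on $J$. Examples with
$r > 1$ which satisfy the hypotheses of Corollary~\ref{cor:weak}, among them
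Angelesco and Nikishin systems, can be found in \cite[Section 6]{SVA}.

\end{document}
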